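\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Sp}{Specm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\newcommand\kk{\Bbbk}
\newcommand\Ga{\Gamma}
\newcommand\oU{\overline U}
\newcommand\og{\overline g}
\newcommand\g{\mathfrak g}
\newcommand\p{\mathfrak p}
\newcommand\fa{\mathfrak a}
\newcommand\fs{\mathfrak s}
\newcommand\cN{\mathcal N}
\newcommand\leqs{\leqslant}
\newcommand\geqs{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[FREENESS OVER COMMUTATIVE SUBALGEBRAS]{A CRITERION OF FREENESS FOR FILTERED ALGEBRAS OVER COMMUTATIVE SUBALGEBRAS}
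\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futorny and Ovsienko proved that a special filtered algebra is free over a commutative subalgebra if the graded images of its generators form a complete intersection. We replace this condition by a necessary and sufficient one: freeness can be tested on curves in the spectrum of the subalgebra. In particular, it suffices that the fibers have the expected Gelfand-Kirillov dimension and constant multiplicity. As applications we show that freeness is not left-right symmetric, and we compute the projective dimension of the enveloping algebra of any finite-dimensional Lie algebra over its center.
\end{abstract}

\subjclass[2020]{16W70, 16D40, 16P90, 17B35}
\maketitle

\section{Introduction}

Kostant \cite{K} proved that the enveloping algebra of a complex semisimple Lie algebra is free over its center. The same holds for truncated current algebras (\cite{Mu}, Appendix) and for centralizers of nilpotent elements in type A \cite{PPY}, and $U(\mathfrak{gl}_n)$ is free over its Gelfand-Tsetlin subalgebra \cite{O}. These results fit into a general theorem of Futorny and Ovsienko (\cite{FO}, Theorem 1). They call a filtered algebra $U$ \emph{special} if its associated graded algebra $\oU$ is a reduced complete intersection. They prove that such an algebra is a free left and right module over $\Ga=\kk[g_1,\dots,g_t]$ whenever the $g_i$ commute and their graded images $\og_i$ form a complete intersection for $\oU$. The assumption on $\oU$ is easily relaxed, since it is well known that a connected graded commutative algebra is free over the subalgebra generated by a homogeneous regular sequence. The essential assumption is the one on the $\og_i$. It forces all the \emph{fibers} $U/U\mu$, $\mu\in\Sp\Ga$, to have the same associated graded module, and it is far from necessary.

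The closest results without this assumption are the following two. For commutative $U$, Raynaud and Gruson \cite{RG} characterized projectivity over $\Ga$ as flatness together with a purity condition on the map of spectra. For a smooth central subalgebra $\Ga$ of a Cohen-Macaulay algebra $U$, over an uncountable field and with all fibers nonzero, Brown \cite{Br} proved that $U$ is flat if and only if every fiber has the Gelfand-Kirillov dimension of the generic one. He also developed this into a necessary and sufficient criterion for enveloping algebras (\cite{Br}, 6.2). In general flatness is strictly weaker than freeness.

In this paper we characterize freeness. Let $\oU$ be any affine commutative algebra and let $\Ga\subset U$ be a polynomial subalgebra, central or not. We show (Theorem \ref{thm-main}) that
\begin{quote}
\emph{$U$ is a free right $\Ga$-module if and only if for every homomorphism $\Ga\to\kk[[s]]$ the module $U\otimes_\Ga\kk[[s]]$ is torsion-free and $s$-adically separated.}
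\end{quote}
Equivalently, the pullback of $U$ to every smooth affine curve is projective. For commutative $U$ this is a valuative form of the theorem of Raynaud and Gruson, and our proof uses their theory of Mittag-Leffler modules. We deduce a numerical criterion (Theorem \ref{thm-numerical}), which contains the theorem of Futorny and Ovsienko: \emph{if $\oU$ is Cohen-Macaulay and all fibers have Gelfand-Kirillov dimension $\dim\oU-\dim\Ga$ and the same multiplicity, then $U$ is free.} One might hope for a necessary and sufficient condition in terms of the graded fibers alone. We prove that there is none, by constructing a special filtered algebra which is free over $\Ga$ on the right and not projective on the left. For the center of the enveloping algebra of a finite-dimensional Lie algebra $\g$, on the other hand, the graded picture is exact: \emph{the flat and projective dimensions of $U(\g)$ over its center both equal the projective dimension of $S(\g)$ over $S(\g)^\g$} (Theorem \ref{thm-lie}). No finite generation of the center is assumed.

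The paper is organized as follows. Section \ref{sec-projective} contains the commutative algebra that we need. In Section \ref{sec-filtered} we study families of modules over a filtered algebra. Theorems \ref{thm-main} and \ref{thm-numerical} are proved in Section \ref{sec-criterion}. In Section \ref{sec-applications} we apply them to Weyl algebras, enveloping algebras and multicurrent algebras.

The ground field $\kk$ is algebraically closed of characteristic $0$, and $\otimes$ means $\otimes_\kk$. An \emph{affine} algebra is a finitely generated commutative $\kk$-algebra, and $\Sp R$ is the set of maximal ideals of $R$. We put $V=\kk[[s]]$ and $K=\kk((s))$. An \emph{arc} on $R$ is a homomorphism of $\kk$-algebras $R\to V$. A $V$-module $M$ is \emph{separated} if $\bigcap_j s^jM=0$. Flat and projective dimensions are denoted by $\fd$ and $\pd$.

\section{Projective modules and arcs}\label{sec-projective}

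Our general references are \cite{Ei}, \cite{RG} and \cite{St}. The following facts are known.

\begin{proposition}\label{prop-known}
Let $D$ be a commutative noetherian ring and $P$ a $D$-module.
\begin{enumerate}
\item\label{k-descent} \textup{(\cite{RG}, \cite{Pe})} If $D\to D'$ is faithfully flat and $P\otimes_DD'$ is projective over $D'$, then $P$ is projective.
\item\label{k-pure} \textup{(\cite{RG}, \cite{Pe})} If $P$ is a countably generated pure submodule of a direct product of copies of $D$, then $P$ is flat and Mittag-Leffler, and hence projective.
\item\label{k-nilp} \textup{(\cite{St})} If $P$ is flat and $P/IP$ is projective over $D/I$ for a nilpotent ideal $I$, then $P$ is projective.
\item\label{k-free} \textup{(\cite{Ba}, \cite{Q})} Let $P$ be projective. If $D$ is a domain and $P$ is not finitely generated, or if $D$ is a polynomial algebra over $\kk$, then $P$ is free.
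\item\label{k-approx} \textup{(\cite{Gr})} Let $E\subset V$ be an affine subalgebra containing $s$, and let $r\geqs1$. There is a homomorphism of $\kk[s]$-algebras $E\to V$ which is congruent to the inclusion modulo $s^r$ and whose image is algebraic over $\kk(s)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem-arc}
Let $D$ be a complete noetherian local $\kk$-algebra with residue field $\kk$, and let $b\in D$ be not nilpotent. Then there is a local homomorphism of $\kk$-algebras $\psi:D\to V$ with $\psi(b)\ne0$.
\end{lemma}

\begin{proof}
Let $\p$ be maximal among the primes not containing $b$. Every nonzero prime of $D/\p$ contains $b$, so $D/\p$ has only finitely many primes of height one. Hence $\dim D/\p\leqs1$. Then either $D/\p=\kk$, or the normalization of $D/\p$ is isomorphic to $V$.
\end{proof}

The next lemma is modeled on the proof of the Raynaud-Gruson theorem given in \cite{St}.

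\begin{lemma}\label{lem-complete}
Let $D$ be a commutative noetherian ring, complete with respect to an ideal $fD$, and let $P$ be a countably generated flat $D$-module. Suppose that $P/fP$ is projective over $D/fD$ and that $\bigcap_jf^j(P/\p P)=0$ for every prime $\p$ of $D$. Then $P$ is projective.
\end{lemma}

\begin{proof}
Choose a surjection $\pi:F\to P$, where $F$ is free of countable rank. By Proposition \ref{prop-known}(\ref{k-nilp}), $P/f^jP$ is projective over $D/f^jD$. The map from $F/f^{j+1}F$ to the fiber product of $F/f^jF$ and $P/f^{j+1}P$ over $P/f^jP$ is onto. So we can inductively choose compatible sections $\sigma_j:P/f^jP\to F/f^jF$ of $\pi$. They define a map
\[
\sigma:P\longrightarrow\varprojlim F/f^jF\subset\Pi=D^{\mathbb N}.
\]
Let $\p$ be a prime and suppose that $\sigma(x)\in\p\Pi$. All coordinates of $\sigma(x)$ lie in $\p$, so $\sigma_j(x)\in\p(F/f^jF)$. Applying $\pi$ we get $x\in\p P+f^jP$ for all $j$, and therefore $x\in\p P$. Thus $\sigma\otimes_D D/\p$ is injective. Both $P$ and $\Pi$ are flat, and every finitely generated $D$-module $L$ has a finite filtration with factors of the form $D/\p$. Hence $\sigma\otimes_DL$ is injective for every such $L$, that is, $\sigma$ is a pure embedding. Now apply Proposition \ref{prop-known}(\ref{k-pure}).
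\end{proof}

\section{Filtered algebras}\label{sec-filtered}

From now on $U$ is an algebra with an exhaustive filtration $\kk=U_0\subset U_1\subset\cdots$ such that $\oU=\gr U$ is affine. We put $n=\dim\oU$. Modules over noncommutative algebras are left modules unless stated otherwise.

Let $D$ be a commutative noetherian $\kk$-algebra. We filter $U\otimes D$ by placing $D$ in degree $0$. Its graded algebra is $\oU\otimes D$, so $U\otimes D$ is noetherian. A filtration of a module $M$ is \emph{good} if $\gr M$ is finitely generated. For a $D$-algebra $E$ we write $M_E=M\otimes_DE$. A finitely generated $U\otimes D$-module $M$ has two standard properties.

\smallskip
\emph{Artin-Rees property.} If $N\subset M$ is a submodule and $I\subset D$ is an ideal, then $N\cap I^jM\subset IN$ for large $j$. The usual proof applies, because $U\otimes\bigoplus_jI^j$ is noetherian.

\emph{Generic freeness.} If $D$ is a domain and $M$ is given a good filtration, then there is a nonzero $h\in D$ such that all components of $\gr M[h^{-1}]$ are free over $D[h^{-1}]$ (\cite{Ei}, Theorem 14.4). In particular $M[h^{-1}]$ is free.
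\smallskip

\begin{lemma}\label{lem-survive}
Let $E$ be a commutative noetherian $\kk$-algebra which is a domain, and let $M$ be a finitely generated $U\otimes E$-module. Suppose that $x\in M$ is not an $E$-torsion element. Then there is a nonzero $b\in E$ such that $x$ has nonzero image in $M\otimes_EV$ for every arc $\psi:E\to V$ with $\psi(b)\ne0$.
\end{lemma}

\begin{proof}
In a basis of a free module $M[h^{-1}]$ the element $x$ has a nonzero coordinate $a/h^q$. Take $b=ah$. Then the image of $x$ in $M\otimes_EK$ has a nonzero coordinate.
\end{proof}

\begin{lemma}\label{lem-local}
Let $R$ be an affine algebra and $M$ a finitely generated $U\otimes R$-module. Below $\mu$ ranges over $\Sp R$.
\begin{enumerate}
\item\label{l-null} If $M=\mu M$ for all $\mu$, then $M=0$.
\item\label{l-flat} If $M/\mu^jM$ is flat over $R/\mu^j$ for all $\mu$ and $j$, then $M$ is flat over $R$.
\item\label{l-fd} $\fd_RM=\sup\{i\mid\Tor^R_i(M,R/\mu)\ne0\text{ for some }\mu\}$.
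\item\label{l-tor} Each $\Tor_i^R(M,R/\mu)$ is a subquotient of a finite direct sum of copies of $M/\mu^jM$, for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{l-null}) This is the argument of Quillen's lemma. Let $L$ be a simple quotient of $M\ne0$. Each element of $R$ acts on $L$ by zero or invertibly, so the annihilator $\p\subset R$ of $L$ is prime. By generic freeness $L$ is free over some $(R/\p)[h^{-1}]$, and this ring must be a field. By the Nullstellensatz $\p$ is maximal, and $\p M\ne M$.

(\ref{l-flat}) Let $\fa\subset R$ be an ideal and $T$ the kernel of $M\otimes_R\fa\to M$. By assumption $M\otimes_R\fa/(\fa\cap\mu^j)\to M/\mu^jM$ is injective, so $T$ lies in the image of $M\otimes_R(\fa\cap\mu^j)$ for every $j$. The Artin-Rees lemma in $R$ gives $T\subset\bigcap_j\mu^j(M\otimes_R\fa)$. The Artin-Rees property of $M\otimes_R\fa$ then gives $T=\mu T$. So $T=0$ by (\ref{l-null}).

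(\ref{l-fd}) Suppose that $\Tor_1^R(M,R/\mu)=0$ for all $\mu$. Then $M\otimes_R-$ is exact on modules of finite length, and $M$ is flat by (\ref{l-flat}). Apply this to the syzygies in a resolution of $M$ by finitely generated free $U\otimes R$-modules.

(\ref{l-tor}) Resolving $R/\mu$ by finitely generated free $R$-modules, we write the module in question as $Z/B$ with $\mu Z\subset B\subset Z\subset M^r$. For large $j$ we have $Z\cap\mu^jM^r\subset\mu Z$. So $Z/B$ is a quotient of the image of $Z$ in $(M/\mu^jM)^r$.
\end{proof}

Let $\kk'\supset\kk$ be a field and $N$ a finitely generated $U\otimes\kk'$-module with a good filtration $\{N_j\}$. Its Gelfand-Kirillov dimension $d(N)$ over $\kk'$ is the Krull dimension of $\gr N$, with $d(0)=-\infty$. The function $\dim_{\kk'}N_j$ is nondecreasing and eventually quasi-polynomial. So for every nonnegative integer $d\geqs d(N)$ the \emph{multiplicity}
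\[
e_d(N)=\lim_{j\to\infty}\frac{d!\,\dim_{\kk'}N_j}{j^d}
\]
exists. It is independent of the good filtration, is additive in exact sequences, and vanishes exactly when $d(N)<d$ (see \cite{MSt}). In particular, the cokernel of an injective endomorphism of $N\ne0$ has dimension less than $d(N)$.

\begin{lemma}\label{lem-depth}
Let $\oU$ be Cohen-Macaulay. Suppose that a $U\otimes\kk'$-module $L$ has a resolution of length $r$ by finitely generated projective modules. Then $d(N)\geqs n-r$ for every nonzero submodule $N\subset L$.
\end{lemma}

\begin{proof}
The connected graded algebra $\oU\otimes\kk'$ is Cohen-Macaulay, hence equidimensional. So $\Ext^i(\gr N,\oU\otimes\kk')=0$ for $i<n-d(N)$. For a suitable good filtration, $\gr\Ext^i(N,U\otimes\kk')$ is a subquotient of this module (\cite{Bj}, Chapter 2). If $d(N)<n-r$, it follows that $\Ext^i(N,P)=0$ for all $i\leqs r$ and all finitely generated projective $P$. Dimension shifting along the resolution gives $\Hom(N,L)=0$, a contradiction.
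\end{proof}

\section{The criterion of freeness}\label{sec-criterion}

We regard $U$ as a right module over a commutative subalgebra $\Ga$. The statements for left modules follow by passing to the opposite algebra. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $U$ be a filtered algebra such that $\oU$ is affine, and let $\Ga\subset U$ be a reduced affine subalgebra. The following conditions are equivalent.
\begin{enumerate}
\item\label{m-proj} $U$ is a projective right $\Ga$-module.
\item\label{m-curve} For every smooth irreducible affine curve $C$ and every homomorphism $\Ga\to\kk[C]$, the $\kk[C]$-module $U\otimes_\Ga\kk[C]$ is projective.
\item\label{m-arc} For every arc $\Ga\to V$, the $V$-module $U\otimes_\Ga V$ is torsion-free and separated.
\end{enumerate}
If $\Ga$ is a polynomial algebra, or a domain over which $U$ is not finitely generated, then these conditions hold if and only if $U$ is a free right $\Ga$-module.
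\end{theorem}

When $\oU$ is Cohen-Macaulay, for example when $U$ is special, condition (\ref{m-arc}) can often be checked by computing two numbers for each fiber.

\begin{theorem}\label{thm-numerical}
Let $\oU$ be Cohen-Macaulay of dimension $n$, and let $\Ga\subset U$ be a smooth affine domain of dimension $t$.
\begin{enumerate}
\item\label{n-fd} $\displaystyle\fd_\Ga U=\max_{\mu\in\Sp\Ga}d(U/U\mu)-(n-t)$.
\item\label{n-free} Suppose that $d(U/U\mu)=n-t$ for all $\mu\in\Sp\Ga$ and that the multiplicity $e_{n-t}(U/U\mu)$ does not depend on $\mu$. Then $U$ is a projective right $\Ga$-module. It is free if $\Ga$ is a polynomial algebra or $t<n$.
\end{enumerate}
\end{theorem}

Part (\ref{n-fd}) extends Brown's flatness theorem, for filtered algebras, to non-central $\Ga$. Under the hypotheses of Futorny and Ovsienko, $\Ga$ is a polynomial algebra and $\gr(U/U\mu)=\oU/(\og_1,\dots,\og_t)$ for all $\mu$ (\cite{FO}, Proposition 2). So their theorem is a special case of part (\ref{n-free}).

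In the next three lemmas $R$ is an affine algebra and $M$ is a finitely generated $U\otimes R$-module. We call an arc $R\to V$ \emph{admissible} if $M_V$ is torsion-free and separated.

\begin{lemma}\label{lem-curves}
Suppose that $M_{\kk[C]}$ is projective for every smooth irreducible affine curve $C$ and every homomorphism $R\to\kk[C]$. Then all arcs are admissible.
\end{lemma}

\begin{proof}
Call an arc \emph{algebraic} if its image is algebraic over $\kk(s)$. In this case the subalgebra generated by the image and $s$ has normalization $\kk[C]\subset V$ for a smooth curve $C$. So $M_V$ is projective, hence free, for every algebraic arc.

Let $\varphi$ be an arbitrary arc and form $M_V$ by means of $\varphi$. The $V$-torsion submodule of $M_V$ is finitely generated over $U\otimes V$, so it is killed by some $s^c$. By Proposition \ref{prop-known}(\ref{k-approx}), $\varphi$ is congruent modulo $s^{c+1}$ to an algebraic arc. Hence $M_V/s^{c+1}M_V$ is free over $V/s^{c+1}V$. If $x\in M_V$ and $sx=0$, it follows that $x=s^cy$ for some $y$. Then $y$ is a torsion element, so $x=0$. Thus $M_V$ is torsion-free.

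Put $N=\bigcap_js^jM_V$. Since $M_V$ is torsion-free, $N=sN$. Suppose that $N\ne0$, and let $x_1\ne0,x_2,\dots,x_m$ generate $N$ over $U\otimes V$. There are relations
\begin{equation}\label{eq-divisible}
x_i=s\sum_l u_{il}x_l,\qquad u_{il}\in U\otimes V .
\end{equation}
Tensor products commute with direct limits. So there is an affine subalgebra $E\subset V$, containing $s$ and $\varphi(R)$, such that $u_{il}\in U\otimes E$ and the $x_i$ lift to elements of $M_E$ satisfying \eqref{eq-divisible}. The lift $x$ of $x_1$ lies in $\bigcap_js^jM_E$. It is not an $E$-torsion element, because $M_V$ is torsion-free. Take $b\in E$ as in Lemma \ref{lem-survive}. Proposition \ref{prop-known}(\ref{k-approx}), with $r$ greater than the order of $b$, gives an algebraic arc $\psi:E\to V$ with $\psi(s)=s$ and $\psi(b)\neq0$. The $V$-module obtained from $M$ by the algebraic arc $\psi\varphi$ is free. But the image of $x$ in it is nonzero and divisible by all powers of $s$. This contradiction shows that $N=0$.
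\end{proof}

\begin{lemma}\label{lem-flat}
If $R$ is reduced and $M_V$ is torsion-free for every arc, then $M$ is flat over $R$.
\end{lemma}

\begin{proof}
Fix $\mu\in\Sp R$ and denote $\mu$-adic completion by a hat. The ring $\widehat R$ is reduced, since $R$ is reduced and affine. Choose a free $R$-module $F$ and a map $F\to M$ which is bijective modulo $\mu$. Then $\widehat F\to\widehat M$ is onto. Let $x$ be in its kernel, and let $x_\alpha\in\widehat R$ be the coordinates of $x$.

Consider a local homomorphism $\psi:\widehat R\to V$. The module $M_V/s^jM_V$ is flat over $V/s^jV$. So the map $F_V/s^jF_V\to M_V/s^jM_V$, which is bijective modulo $s$, is bijective. The image of $x$ in $M/\mu^jM$ is zero, hence so is its image in $M_V/s^jM_V$. Therefore $\psi(x_\alpha)\in s^jV$ for all $j$, that is, $\psi(x_\alpha)=0$. By Lemma \ref{lem-arc} all $x_\alpha$ vanish.

Thus $\widehat F\simeq\widehat M$. Reducing modulo $\mu^j$ we get $M/\mu^jM\simeq F/\mu^jF$, and Lemma \ref{lem-local}(\ref{l-flat}) applies.
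\end{proof}

\begin{lemma}\label{lem-projective}
If $M$ is flat over $R$ and all arcs are admissible, then $M$ is projective over $R$.
\end{lemma}

\begin{proof}
The hypotheses pass to $M/\fa M$ over $R/\fa$ for every ideal $\fa$. By noetherian induction we may assume that $R\ne0$ and that $M/\fa M$ is projective over $R/\fa$ for all $\fa\ne0$. If $R$ is not reduced, we conclude by Proposition \ref{prop-known}(\ref{k-nilp}). Otherwise choose a nonzero $f\in R$ such that $R[f^{-1}]$ is a domain and $M[f^{-1}]$ is free over it. Let $D$ be the $f$-adic completion of $R$. The map $R\to R[f^{-1}]\times D$ is faithfully flat. So by Proposition \ref{prop-known}(\ref{k-descent}) it suffices to prove that $M_D$ is projective.

We apply Lemma \ref{lem-complete}. The $D$-module $M_D$ is flat, and it is countably generated because $U$ has countable dimension. The module $M_D/fM_D=M/fM$ is projective over $R/fR$. It remains to show that $\bigcap_jf^jM_E=0$ for $E=D/\p$, where $\p$ is any prime of $D$.

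Suppose that $x\ne0$ lies in this intersection. Since $M_E$ is flat, $x$ is not a torsion element. Take $b\in E$ as in Lemma \ref{lem-survive}, and let $\nu$ be a maximal ideal of $E$. As $D$ is $f$-adically complete, $\nu$ contains the image of $f$, and so $E/\nu=\kk$. The $\nu$-adic completion of $E$ is flat over $E$, hence $b$ is not nilpotent in it. Lemma \ref{lem-arc} gives an arc $\psi:E\to V$ with $\psi(b)\ne0$ and $\psi(f)\in sV$. The image of $x$ in $M_V$ is then a nonzero element of $\bigcap_js^jM_V$. So the arc $R\to E\to V$ is not admissible, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-main}.}
The rule $(u\otimes g)x=uxg$ makes $U$ a cyclic $U\otimes\Ga$-module, so the lemmas apply to $R=\Ga$ and $M=U$. Clearly (\ref{m-proj}) implies (\ref{m-curve}). Lemma \ref{lem-curves} shows that (\ref{m-curve}) implies (\ref{m-arc}). Lemmas \ref{lem-flat} and \ref{lem-projective} show that (\ref{m-arc}) implies (\ref{m-proj}). The last assertion follows from Proposition \ref{prop-known}(\ref{k-free}). \qed

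\medskip
\noindent{\bf Proof of Theorem \ref{thm-numerical}.}
(\ref{n-fd}) Fix $\mu\in\Sp\Ga$. Consider $U\otimes\Ga$-modules $M$ which are finitely generated over $U$ and satisfy $M\ne\mu M$. Let $r(M)\leqs t$ be the largest $i$ with $\Tor_i^\Ga(M,\Ga/\mu)\ne0$. If $U=U\mu$, then all $\Tor^\Ga_i(U,\Ga/\mu)$ vanish by Lemma \ref{lem-local}(\ref{l-tor}). So by Lemma \ref{lem-local}(\ref{l-fd}) it is enough to prove that
\[
d(U/U\mu)=n-t+r(U)\qquad\text{whenever } U\ne U\mu .
\]

Put $r=r(U)$. Take a resolution of $\Ga/\mu$ of length $t$ by finitely generated projective $\Ga$-modules, and tensor it with $U$. This gives a complex $P_\bullet$ of finitely generated projective $U$-modules, exact in degrees greater than $r$. Its homology $H_r\ne0$ embeds in the cokernel of $P_{r+1}\to P_r$, which has a resolution of length $t-r$. By Lemma \ref{lem-depth}, $d(H_r)\geqs n-t+r$. Each $U\mu^i/U\mu^{i+1}$ is a quotient of a finite sum of copies of $U/U\mu$. So Lemma \ref{lem-local}(\ref{l-tor}) gives $d(H_r)\leqs d(U/U\mu)$. Hence $d(U/U\mu)\geqs n-t+r$.

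For the opposite inequality we use Brown's depth argument (\cite{Br}, Section 3). We prove
\[
d(M/\mu M)\leqs d(M)-t+r(M)
\]
by descending induction on $r(M)$. The case $r(M)=t$ is clear. Let $r(M)<t$. The Koszul complex over the regular local ring $\Ga_\mu$ identifies $\Tor_t^\Ga(M,\Ga/\mu)$ with the annihilator of $\mu$ in $M$, so $\mu$ is not an associated prime of $M$. There are only finitely many associated primes in $\Ga$. Indeed, if $\p$ is maximal among them, then the annihilator of $\p$ in $M$ is a nonzero $U\otimes\Ga$-submodule whose only associated prime is $\p$, and we can use noetherian induction. By prime avoidance some $h\in\mu$ acts injectively on $M$. Put $M'=M/hM$. Then $d(M')\leqs d(M)-1$ and $M'/\mu M'=M/\mu M$. Since $h$ kills all $\Tor_i^\Ga(M,\Ga/\mu)$, the long exact sequence gives $r(M')=r(M)+1$. The inequality for $M'$ now implies the one for $M$.

(\ref{n-free}) Put $d=n-t$, and let $e$ be the common multiplicity. By part (\ref{n-fd}), $U$ is flat over $\Ga$. Let $\varphi:\Ga\to V$ be an arc and $M=U\otimes_\Ga V$. Then $M$ is torsion-free, and by Theorem \ref{thm-main} we only have to show that $N=\bigcap_js^jM$ is zero. We filter each cyclic module below by the images of the $U_j$, with scalars extended.

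Let $\p=\ker\varphi$, and apply generic freeness to the $U\otimes(\Ga/\p)$-module $U/U\p$. After inverting an element of $\Ga/\p$ its filtration splits, with free factors, and so commutes with base change. Therefore $M_K$ has the same Hilbert function as $U/U\nu$ for a general maximal ideal $\nu\supset\p$. Thus $d(M_K)=d$ and $e_d(M_K)=e$.

The module $M'=M/N$ is torsion-free, and $M'/sM'=M/sM=U/U\mu$, where $\mu=\varphi^{-1}(sV)$. The image of $U_j\otimes V$ in $M'$ is a free $V$-module of finite rank which maps onto the image of $U_j$ in $U/U\mu$. Comparing dimensions we get $e_d(M'_K)\geqs e_d(U/U\mu)=e$. By additivity $e_d(N_K)=0$, that is, $d(N_K)<n-t$.

On the other hand, $M_K=(U\otimes K)\otimes_{\Ga\otimes K}K$, where $\Ga\otimes K$ is regular of dimension $t$ and $U\otimes K$ is flat over it. So $M_K$ has a resolution of length $t$ by finitely generated projective $U\otimes K$-modules. By Lemma \ref{lem-depth}, $N_K=0$, and hence $N=0$.

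Finally, if $t<n$ then the fibers are infinite-dimensional, so $U$ is not finitely generated over $\Ga$. \qed

\section{Applications}\label{sec-applications}

\subsection{A polynomial algebra}
Let $U=\kk[x,y,z]$ with its standard filtration, and let $g_1=xy+y$, $g_2=xz$. The graded images $xy$ and $xz$ are algebraically independent. Hence the graded image of every nonconstant element of $\Ga=\kk[g_1,g_2]$ is divisible by $x$, and no generating system of $\Ga$ satisfies the hypothesis of \cite{FO}. For all $a,b\in\kk$ the ideal $(g_1-a,g_2-b)$ has the Gr\"obner basis
\[
xy+y-a,\qquad xz-b,\qquad yz-az+by .
\]
So every fiber has dimension $1$ and multiplicity $3$, and $U$ is free over $\Ga$ by Theorem \ref{thm-numerical}.

\subsection{Weyl algebras}\label{sub-weyl}
Let $A$ be the first Weyl algebra, with generators $x,\partial$ and relation $\partial x-x\partial=1$. The algebra $U=A[z]$, with $z$ central and $x,\partial,z$ of degree $1$, is special filtered. Put $g=\partial^2(1-zx)$ and $\Ga=\kk[z,g]$, a polynomial algebra in two variables.

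\begin{proposition}\label{prop-asymmetric}
The algebra $U$ is a free right $\Ga$-module. As a left $\Ga$-module it is flat but not projective.
\end{proposition}

\begin{proof}
Consider an arc with $z\mapsto a$ and $g\mapsto b$, and put $w=1-ax$. Then
\[
M=U\otimes_\Ga V=(A\otimes V)/(A\otimes V)P,\qquad P=\partial^2w-b=w\partial^2-2a\partial-b .
\]
The localization $M[w^{-1}]$ is free over $V[x,w^{-1}]$ with basis $1,\partial$. This ring is a noetherian domain in which $s$ is not invertible, so $M[w^{-1}]$ is torsion-free and separated. By Theorem \ref{thm-main}, right freeness will follow once we show that $w$ acts injectively on $M$.

We may assume that $a\ne0$. Suppose that $wQ=LP$ with $Q,L\in A\otimes V$. The right module $(A\otimes K)/w(A\otimes K)$ has $K$-basis $\partial^m$, $m\geqs0$, and in it
\[
\partial^mP=-a(m+2)\partial^{m+1}-b\partial^m .
\]
So right multiplication by $P$ is injective on this module, and $L=wL'$ with $L'\in A\otimes K$. Since $w$ is nonzero modulo $s$ and $A$ is a domain, $L'\in A\otimes V$. Thus $Q=L'P$, as required.

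The fibers of the left $\Ga$-module $U$ are the modules $A/PA$ with $a,b\in\kk$. They have dimension $1$, so $U$ is flat by Theorem \ref{thm-numerical}(\ref{n-fd}). If $U$ were projective, then $U/gU$ would be free over $\Ga/(g)=\kk[z]$. The class of $\partial^2$ in $U/gU$ is nonzero, since every nonzero element of $gU$ has positive degree in $z$. But this class equals the class of $z^j\partial^2x^j$ for every $j$, which is impossible in a free module.
\end{proof}

For all $a,b\in\kk$ the modules $A/AP$ and $A/PA$ have the same associated graded module, namely $\gr A/(\overline P)$. So the pairs $(U,\Ga)$ and $(U^{\rm op},\Ga)$ have the same graded algebras and the same graded fibers, while only one of them is free. Hence \emph{no condition on these graded data is necessary and sufficient for freeness.} Also, the conclusion of \cite{FO} is two-sided, so no change of filtration brings this example within its scope.

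\subsection{Enveloping algebras}
Let $\g$ be any Lie algebra of finite dimension $n$. Put $U=U(\g)$, $S=S(\g)=\kk[\g^*]$ and $Y=S^\g$, and let $Z$ be the center of $U$. Let $Y_+$ be the ideal of $Y$ spanned by the homogeneous elements of positive degree, and let $\cN\subset\g^*$ be its zero set, the \emph{null cone}.

\begin{theorem}\label{thm-lie}
For every finite-dimensional Lie algebra $\g$,
\[
\fd_ZU=\pd_ZU=\pd_YS .
\]
This number is finite if and only if $Y$ is a polynomial algebra in finitely many variables. In that case it equals $\dim Y-\codim\cN$.
\end{theorem}

A subalgebra $\p\subset\g$ is \emph{subordinate} to $f\in\g^*$ if $f([\p,\p])=0$. For such a pair put $\theta(x)=\frac12\tr\ad_{\g/\p}x$ for $x\in\p$. Let $M(f,\p)$ be the $U$-module induced from the character $f+\theta$ of $\p$, and let $v$ be its canonical generator. A form $f$ is \emph{regular} if its stabilizer has the least possible dimension $\ind\g$. Put $m=(n+\ind\g)/2$. We use two results of Duflo (\cite{Di}, 1.12.16 and \S\S10.3--10.4; \cite{Du}).
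\begin{enumerate}
\item[(D1)] Every regular $f$ has a solvable polarization, that is, a solvable subordinate subalgebra of dimension $m$.
\item[(D2)] There is an algebra isomorphism $\gamma:Y\to Z$ such that each homogeneous $y\in Y$ is the graded image of $\gamma(y)$. If $f$ is regular and $\p$ is a solvable polarization at $f$, then $\gamma(y)$ acts on $M(f,\p)$ by the scalar $y(f)$.
\end{enumerate}
The next lemma uses a passage to the limit in a Grassmannian, a device familiar from the orbit method.

\begin{lemma}\label{lem-cone}
Let $\mu_0=\gamma(Y_+)$. The zero set of the ideal $\gr(U\mu_0)\subset S$ is exactly $\cN$. In particular, $d(U/U\mu_0)=\dim\cN$.
\end{lemma}

\begin{proof}
Since $Y_+\subset\gr(U\mu_0)$, the zero set is contained in $\cN$.

The pairs $(f,\p)$ in which $\p$ is an $m$-dimensional subalgebra subordinate to $f$ form a closed subset of $\g^*\times Gr_m(\g)$. Let $X$ consist of those pairs for which
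\begin{equation}\label{eq-character}
\gamma(y)v=y(cf)v\quad\text{in } M(cf,\p),\qquad\text{for all } y\in Y,\ c\in\kk .
\end{equation}
On a standard affine chart of $Gr_m(\g)$ we can choose a basis $p_1,\dots,p_m$ of $\p$ depending regularly on $\p$, and fixed vectors $q_1,\dots,q_{n-m}$ completing it to a basis of $\g$. Write $u\in U$ in ordered monomials as $u=\sum u_{\alpha\beta}\,q^\alpha p^\beta$. For fixed $u$ the coefficients $u_{\alpha\beta}$ are regular functions of $\p$. The vectors $q^\alpha v$ form a basis of $M(cf,\p)$, and
\begin{equation}\label{eq-action}
uv=\sum_\alpha\Big(\sum_\beta u_{\alpha\beta}\prod_{i=1}^m\big(cf(p_i)+\theta(p_i)\big)^{\beta_i}\Big)q^\alpha v .
\end{equation}
So \eqref{eq-character} is given by polynomial equations, and $X$ is closed.

Let $f$ be regular and $\p$ a solvable polarization at $f$. By (D2), the equality \eqref{eq-character} holds for $c\ne0$, and then also for $c=0$ by \eqref{eq-action}. So by (D1) the projection of $X$ to $\g^*$ contains all regular forms. This projection is closed, because the Grassmannian is complete. Hence it is all of $\g^*$.

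Now let $f\in\cN$, and choose $\p$ with $(f,\p)\in X$. Let $u\in U\mu_0$ have degree $d$. Since $cf\in\cN$, we have $uv=0$ in $M(cf,\p)$ for every $c$. So each inner sum in \eqref{eq-action} is the zero polynomial in $c$. Its coefficient of $c^{d-|\alpha|}$ gives
\[
\sum_{|\beta|=d-|\alpha|}u_{\alpha\beta}\prod_if(p_i)^{\beta_i}=0 .
\]
Multiplying by $\prod_if(q_i)^{\alpha_i}$ and summing over $\alpha$, we find that the graded image of $u$ vanishes at $f$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-lie}.}
We have $\gr Z=Y$. A minimal graded free resolution of $S$ over $Y$ lifts to a free resolution of $U$ over $Z$ (\cite{MR}, \S7.6). Hence
\begin{equation}\label{eq-chain}
\fd_ZU\leqs\pd_ZU\leqs\pd_YS .
\end{equation}

Suppose first that $Y=\kk[y_1,\dots,y_t]$ with $y_i$ homogeneous and algebraically independent. Then $\pd_YS$ is the top degree in which the Koszul complex of $y_1,\dots,y_t$ on $S$ has homology. Since $S$ is Cohen-Macaulay, this degree is $t-\codim\cN$. By Theorem \ref{thm-numerical}(\ref{n-fd}) and Lemma \ref{lem-cone},
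\[
\fd_ZU\geqs d(U/U\mu_0)-(n-t)=t-\codim\cN .
\]
So both inequalities in \eqref{eq-chain} are equalities.

It remains to show that if $\fd_ZU$ is finite, then $Y$ is a polynomial algebra in finitely many variables. The $U$-module $U/U\mu_0$ is nonzero by Lemma \ref{lem-cone}, because $0\in\cN$. As $U$ has finite global dimension, this module has finite flat dimension over $Z$. Over $Z$ it is a direct sum of copies of $Z/\mu_0$. Hence $\Tor_i^Y(\kk,\kk)=0$ for large $i$.

Let $y_1,\dots,y_i\in Y_+$ be linearly independent in $W=Y_+/Y_+^2$. In the normalized bar complex of the commutative algebra $Y$, the element
\[
\sum_{\sigma\in S_i}\sgn(\sigma)\,y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(i)}\in Y_+^{\otimes i}
\]
is a cycle. Its image in $W^{\otimes i}$ is nonzero, whereas all boundaries map to zero. So $\Tor^Y_i(\kk,\kk)\ne0$. Therefore $W$ is finite-dimensional and $Y$ is affine. By Serre's theorem $Y$ is regular at $Y_+$, and being graded it is a polynomial algebra. \qed

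\medskip
The case of dimension zero says that for centers of enveloping algebras the hypothesis of Futorny and Ovsienko is also necessary. It should be compared with Brown's criterion (\cite{Br}, 6.2); that paper works with affine central subalgebras.

\begin{corollary}\label{cor-converse}
The following conditions are equivalent: $U(\g)$ is free over $Z$; $U(\g)$ is flat over $Z$; $S$ is free over $Y$; $Z$ is generated by elements whose graded images form a complete intersection for $S$.
\end{corollary}

\begin{proof}
If $U$ is flat, Theorem \ref{thm-lie} shows that $Y=\kk[y_1,\dots,y_t]$ with $y_i$ homogeneous and $\codim\cN=t$. So the generators $\gamma(y_i)$ satisfy the last condition, which implies freeness by Theorem \ref{thm-numerical}. A graded projective $Y$-module with grading bounded below is free, so the second and third conditions are equivalent by Theorem \ref{thm-lie}.
\end{proof}

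The corollary does not extend to all special filtered algebras. Let $A_2$ be the Weyl algebra in $x,y,\partial_x,\partial_y$. Filter $U=A_2[z_1,z_2]$ by giving degree $1$ to these four elements and to $z_1+x^2$, $z_2+xy$. Together with $1$ they span a Lie algebra, and $\oU$ is a polynomial algebra in six variables. The algebra $U$ is free over its center $\kk[z_1,z_2]$, but the graded images of all nonconstant central elements are divisible by $x$.

\subsection{Multicurrent algebras}
Let $\fs\ne0$ be a semisimple Lie algebra of rank $\ell$, with basic invariants $P_1,\dots,P_\ell$. Let
\[
B=\kk[x_1,\dots,x_r]/(x_1^{m_1},\dots,x_r^{m_r}),\qquad m_i\geqs2,
\]
with maximal ideal $B_+$ and $b=\dim_\kk B$, and put $\g=\fs\otimes B$. For $r=1$ the algebra $U(\g)$ is free over its center (\cite{Mu}, Appendix). Panyushev and Yakimova \cite{PY} showed that $S$ is not free over $Y$ when $r\geqs3$ and all $m_i=2$. Theorem \ref{thm-lie} carries statements of this kind over to the enveloping algebra.

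\begin{corollary}
We have $\fd_ZU(\fs\otimes B)\geqs r-2$. In particular, for $r\geqs3$ the algebra $U(\fs\otimes B)$ is not flat over its center, although the center is a polynomial algebra.
\end{corollary}

\begin{proof}
Identify $\g^*$ with $\fs\otimes B$. By \cite{MS} and \cite{PY}, $Y$ is freely generated by the $\ell b$ coordinates of the elements $P_i(\xi)\in B$, $\xi\in\fs\otimes B$. Take $\xi=e+w$, where $w\in\fs\otimes B_+$ and $e$ lies in a subregular nilpotent orbit, of dimension $\dim\fs-\ell-2$. All $P_i(\xi)$ lie in $B_+$. The differentials of the $P_i$ at $e$ are linearly dependent \cite{K}, so a nontrivial linear combination of the $P_i(\xi)$, with coefficients independent of $w$, lies in $B_+^2$. This ideal has codimension $r$ in $B_+$. Thus for fixed $e$ the condition $\xi\in\cN$ amounts to at most $\ell(b-1)-r$ equations on $w$, and $w=0$ is a solution. Therefore
\[
\dim\cN\geqs(\dim\fs-\ell-2)+(\dim\fs-\ell)(b-1)+r=\dim\g-\ell b+r-2 ,
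\]
and Theorem \ref{thm-lie} completes the proof.
\end{proof}

\end{document}
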